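\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\abs}[1]{{\left| #1\right|}}
\newcommand{\entier}[1]{{\lfloor #1\rfloor}}
\newcommand{\norme}[1]{{\left\lVert #1\right\rVert}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HReg}{{\bf HReg}}
\newcommand{\HErg}{{\bf HErg}}
\numberwithin{equation}{section}

\begin{document}

\title[Estimation rates without heat kernel bounds]{Estimation rates for the stationary density of stochastic damping Hamiltonian systems, without heat kernel bounds}
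\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the rates obtained by Delattre, Gloter and Yoshida for the pointwise estimation of the stationary density of a two-dimensional damping Hamiltonian system observed continuously on $[0,T]$. No estimate on the transition density of the system is used. The variance of the kernel estimator is bounded by a local occupation time, and an explicit change of the velocity variable reduces this occupation time to a Gaussian computation. A single inequality covers all the regimes. It also shows that the logarithm in the known upper bound at zero velocity disappears for a suitable kernel. A unified proof of the minimax lower bounds is included.
\end{abstract}

\maketitle

\section{Introduction}

A damping Hamiltonian system describes the position $X$ and the velocity $Y$ of a particle subject to a potential, to friction and to noise. As the noise acts on the velocity only, $Z=(X,Y)$ is a hypo-elliptic diffusion. We are concerned with the estimation of its stationary density $\pi$ at a point $(x_0,y_0)$, from the path $(Z_t)_{t\in[0,T]}$.

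For non-degenerate diffusions, continuous observation is known to improve on the rates of the i.i.d.\ setting; see Kutoyants \cite{Kut} in dimension one and Dalalyan and Rei\ss{} \cite{DR} in higher dimension. For damping Hamiltonian systems, discrete observations were treated by Cattiaux, Le\'on and Prieur \cite{CLP} and by Comte, Prieur and Samson \cite{CPS}. The continuous case is due to Delattre, Gloter and Yoshida \cite{DGY}. Suppose that $\pi$ has H\"older regularity $k_1$ in $x$ and $k_2$ in $y$, and set
\begin{equation}\label{E:qk}
q=\begin{cases}2&\text{if } y_0\ne0,\\ 3&\text{if } y_0=0,\end{cases}
\qquad\qquad k=\max(qk_1,k_2).
\end{equation}
Their main result is that a kernel estimator has quadratic risk $O(T^{-2k/(2k+q-1)})$, with $T/\log T$ in place of $T$ when $y_0=0$ and $3k_1<k_2$. They also prove a minimax lower bound with the same exponent. Dexheimer and Strauch \cite{DS} extended the upper bounds to higher dimension and to the sup-norm risk.

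In \cite{DGY} and \cite{DS}, the variance is controlled through the heat kernel bound that Konakov, Menozzi and Molchanov \cite{KMM} obtained by the parametrix method, in the localized form of \cite{CLP}. This bound has a non-Gaussian remainder, and a second estimate on the semigroup is needed for intermediate times. The covariance is then integrated over four or five time ranges that depend on the bandwidths, with a separate computation for each of four variance bounds.

The proof given here uses neither estimate. Its only input on the model is the exponential ergodicity established by Wu \cite{Wu}, which is also the starting point of \cite{DGY}. There are three steps.
\begin{enumerate}
\item The variance is bounded by the time that the process spends in the support of the kernel before it leaves a fixed bounded set (Lemma \ref{L:local}).
\item After an explicit change of velocity and of clock, the stopped process has a bounded likelihood ratio with respect to a Brownian motion and its integral (Lemma \ref{L:compare}).
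\item For this Gaussian process, the time spent in a rectangle is computed from a one-dimensional normal density (Lemma \ref{L:rectangle}).
\end{enumerate}
The resulting inequality, Proposition \ref{P:variance}, contains the four bounds of \cite{DGY}, without their remainder terms and without their conditions on the decay of the bandwidths. It also removes the logarithmic gap between the upper and lower bounds, provided the kernel vanishes suitably at the origin.

The tools have classical origins. The change of velocity is Langer's transformation for differential equations with a turning point \cite{Lan}, applied for each fixed $x$. Combining a change of variable, a change of clock and the removal of the drift is the Liouville transformation of scalar diffusions (see \cite{AK}), and the integration by parts in the Girsanov exponent is familiar in that setting (see \cite{Rog}). The covariance inequality in Lemma \ref{L:local} is in the spirit of Viennet \cite{Vie}. We do not know of an earlier use of Langer's transformation in the present problem. For the lower bounds we keep the construction of \cite{DGY}, and only merge and shorten its cases.

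Section \ref{S:model} describes the model. In Section \ref{S:upper} we state the upper bounds and derive them from the variance inequality, which is proved in Section \ref{S:variance}. Section \ref{S:minimax} deals with the lower bounds. Numbered statements of \cite{DGY} refer to its arXiv version of January 2020.

\section{The system and its mixing property}\label{S:model}

Let $B$ be a standard Brownian motion, and let $Z=(X,Y)$ solve
\begin{equation}\label{E:model}
\dd X_t=Y_t\,\dd t,\qquad
\dd Y_t=a(Z_t)\,\dd B_t-[\beta(Z_t)Y_t+V'(X_t)]\,\dd t .
\end{equation}
We work under the assumptions of \cite{DGY}.

\medskip\noindent
Assumption \HReg:
\begin{itemize}
\item $a$ is $\mathcal C^\infty$ and $0<\underline a\le a\le\overline a<\infty$;
\item $\beta$ is $\mathcal C^1$ and bounded, and $\beta(x,y)\ge\underline\beta>0$ for $\abs x\ge l$, for some $l\geq 0$;
\item $V$ is $\mathcal C^2$ and bounded from below.
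\end{itemize}

\noindent
Assumption \HErg: $V'(x)\operatorname{sign}(x)\to+\infty$ as $\abs x\to\infty$.

\medskip
The generator is $A=\frac12a^2\partial_y^2+y\partial_x-(\beta y+V')\partial_y$. The energy $\mathcal E(x,y)=1+y^2/2+V(x)-\inf V$ has bounded sublevel sets, and $A\mathcal E=a^2/2-\beta y^2\le c\,\mathcal E$ for some $c>0$. Hence $e^{-ct}\mathcal E(Z_t)$ is a non-negative supermartingale. Since the coefficients are locally Lipschitz, \eqref{E:model} has a unique non-explosive solution, which is a Markov process. We write $\PP_z$, $\E_z$ when it starts from $z$, and $(P_t)$ for its semigroup. The maximal inequality gives
\begin{equation}\label{E:energy}
\PP_z\Big(\sup_{t\le1}\mathcal E(Z_t)\ge M\Big)\le e^c\,\mathcal E(z)/M .
\end{equation}

We use the following result of Wu \cite[Theorems 2.4 and 3.1]{Wu}.

\begin{prop}\label{P:Wu}
Under \HReg{} and \HErg{} there is a unique stationary probability $\pi$. Moreover, there are a locally bounded function $\Psi\ge1$ with $\pi(\Psi)<\infty$ and constants $D,\rho>0$ such that
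\begin{equation}\label{E:Wu}
\sup_{\abs f\le\Psi}\abs{P_tf(z)-\pi(f)}\le D\Psi(z)e^{-\rho t},\qquad t\ge0,\ z\in\R^2.
\end{equation}
\end{prop}

In \cite{DGY} the sign condition on $\beta$ is printed for $x\ge l$. We read it as $\abs x\ge l$, as in \cite{DS}, since this is the hypothesis of Wu's theorem. It enters our proofs only through Proposition \ref{P:Wu}.

From now on, $\PP$, $\E$ and $\Var$ refer to the stationary solution, and $\pi$ also denotes the stationary density. The letter $C$ stands for a constant that may depend on the model, the kernel, the smoothness class and $(x_0,y_0)$, but never on $T$ or on the bandwidths.

\section{The estimator and its rates}\label{S:upper}

Let $\varphi$ be a bounded measurable function vanishing outside $[-1,1]$ and such that, for some integer $L\ge1$,
\begin{equation}\label{E:kernel}
\int\varphi(u)\,\dd u=1,\qquad \int u^j\varphi(u)\,\dd u=0\quad(1\le j\le L).
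\end{equation}
For $h_1,h_2\in(0,1]$ the estimator is
\begin{equation}\label{E:estimator}
\hat\pi_T(x_0,y_0)=\frac1T\int_0^T\frac1{h_1h_2}\,
\varphi\Big(\frac{X_t-x_0}{h_1}\Big)\varphi\Big(\frac{Y_t-y_0}{h_2}\Big)\dd t .
\end{equation}

\begin{defi}
Let $k_1,k_2,R>0$. A function $f:\R^2\to\R$ belongs to $\mathcal H^{k_1,k_2}(R)$ if $\abs f\le R$, if $f$ is $\mathcal C^{\entier{k_1}}$ in $x$ and $\mathcal C^{\entier{k_2}}$ in $y$, and if for all $x,y$ and $\abs h\le1$,
\begin{align*}
\big|\partial_x^{\entier{k_1}}f(x+h,y)-\partial_x^{\entier{k_1}}f(x,y)\big|&\le R\abs h^{k_1-\entier{k_1}},\\
\big|\partial_y^{\entier{k_2}}f(x,y+h)-\partial_y^{\entier{k_2}}f(x,y)\big|&\le R\abs h^{k_2-\entier{k_2}}.
\end{align*}
\end{defi}

The next two statements are Theorems 1 and 2 of \cite{DGY}, except for the last assertion of Theorem \ref{T:zero}, which is an addition.

\begin{theo}\label{T:nonzero}
Let $Z$ be a stationary solution of \eqref{E:model} under \HReg{} and \HErg, with $\pi\in\mathcal H^{k_1,k_2}(R)$ and $\max(k_1,k_2)\le L$. If $y_0\ne0$, there are bandwidths $h_1(T),h_2(T)$, determined by $k_1$ and $k_2$, such that for all $T\ge2$,
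\[
\E\big[(\hat\pi_T(x_0,y_0)-\pi(x_0,y_0))^2\big]\le
\begin{cases}
C\,T^{-\frac{2k_2}{2k_2+1}}&\text{if }k_1<k_2/2,\\[2pt]
C\,T^{-\frac{2k_1}{2k_1+1/2}}&\text{if }k_1\ge k_2/2.
\end{cases}
\]
\end{theo}

\begin{theo}\label{T:zero}
Keep the assumptions of Theorem \ref{T:nonzero}, but let $y_0=0$. There are bandwidths $h_1(T),h_2(T)$, determined by $k_1$ and $k_2$, such that for all $T\ge2$,
\[
\E\big[(\hat\pi_T(x_0,0)-\pi(x_0,0))^2\big]\le
\begin{cases}
C\,(T/\log T)^{-\frac{2k_2}{2k_2+2}}&\text{if }k_1<k_2/3,\\[2pt]
C\,T^{-\frac{2k_1}{2k_1+2/3}}&\text{if }k_1\ge k_2/3.
\end{cases}
\]
If in addition
\begin{equation}\label{E:vanish}
\int_{-1}^1\frac{\abs{\varphi(u)}}{\abs u}\,\dd u<\infty,
\end{equation}
the bandwidths can be chosen so that the first bound holds with $T$ in place of $T/\log T$.
\end{theo}

\begin{rem}
Kernels satisfying \eqref{E:kernel} and \eqref{E:vanish} exist for every $L$. Take $\varphi(u)=u^2P(u)1_{[-1,1]}(u)$, where $P$ represents the linear form $Q\mapsto Q(0)$ on polynomials of degree at most $L$, for the scalar product $\int_{-1}^1u^2PQ\,\dd u$. For $L=1$ this is $\frac32u^21_{[-1,1]}(u)$.
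\end{rem}

Both theorems follow from one inequality, which is proved in Section \ref{S:variance}.

\begin{prop}\label{P:variance}
Assume \HReg, \HErg{} and $\norme\pi_\infty\le R$. For all $T\ge1$ and $h_1,h_2\in(0,1]$,
\begin{equation}\label{E:variance}
\Var(\hat\pi_T(x_0,y_0))\le\frac CT\int_{-1}^1\abs{\varphi(u)}
\Big(\frac1{h_2\,d(u)}\wedge\frac1{\sqrt{h_1\,d(u)}}\Big)\dd u,
\end{equation}
where $d(u)=\abs{y_0+h_2u}+h_1^{1/3}$.
\end{prop}

If $y_0\ne0$ and $h_2\le\abs{y_0}/2$, then $d\ge\abs{y_0}/2$, and therefore
\begin{equation}\label{E:var2}
\Var(\hat\pi_T(x_0,y_0))\le\frac CT\Big(\frac1{h_2}\wedge\frac1{h_1^{1/2}}\Big).
\end{equation}
If $y_0=0$, we use $d\ge h_1^{1/3}$ in the second term of the minimum and obtain
\begin{equation}\label{E:var3}
\Var(\hat\pi_T(x_0,0))\le\frac CT\Big(\frac\Lambda{h_2^2}\wedge\frac1{h_1^{2/3}}\Big),
\qquad \Lambda=\int_{-1}^1\frac{\abs{\varphi(u)}\,\dd u}{\abs u+h_1^{1/3}/h_2}.
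\end{equation}
Here $\Lambda\le2\norme\varphi_\infty\log(1+h_2h_1^{-1/3})$ for every kernel, and $\Lambda\le C$ under \eqref{E:vanish}.

\begin{proof}[Proof of Theorems \ref{T:nonzero} and \ref{T:zero}]
By stationarity, the bias equals
\[
\iint\varphi(u)\varphi(v)\,[\pi(x_0+h_1u,y_0+h_2v)-\pi(x_0,y_0)]\,\dd u\,\dd v .
\]
Add and subtract $\pi(x_0,y_0+h_2v)$ in the bracket. Taylor's formula in one variable at a time and \eqref{E:kernel} bound the bias by $C(h_1^{k_1}+h_2^{k_2})$.

With $q,k$ as in \eqref{E:qk} and $r\in(0,1]$, take $h_1=r^{k/k_1}$ and $h_2=r^{k/k_2}$. The squared bias is at most $Cr^{2k}$. If $qk_1\ge k_2$, then $h_1=r^q$ and we use the second term of the minimum in \eqref{E:var2} or \eqref{E:var3}. Otherwise $h_2=r$ and we use the first term. The variance is thus at most $C/(Tr^{q-1})$, multiplied by $\Lambda$ in the case $y_0=0$, $3k_1<k_2$.

Outside this case, or under \eqref{E:vanish}, the choice $r=T^{-1/(2k+q-1)}$ gives a risk at most $Cr^{2k}$. In the remaining case take $r=(T/\log T)^{-1/(2k+2)}$. Then $\Lambda\le C\log T$, and the risk is again at most $Cr^{2k}$. These are the stated rates.

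Finally, when $y_0\ne0$, the condition $h_2\le\abs{y_0}/2$ can fail only for $T$ in a bounded set. On that set the bandwidths are bounded below, so the risk is bounded.
\end{proof}

\section{Variance of the estimator}\label{S:variance}

Fix $K=[x_0-1,x_0+1]\times[y_0-1,y_0+1]$. Let $O=\{\mathcal E<M\}$ with $M=4e^c\sup_K\mathcal E$. This is a bounded open set containing $K$, and by \eqref{E:energy},
\begin{equation}\label{E:exit}
\PP_z(Z\text{ leaves $O$ during }[0,1])\le1/4,\qquad z\in K.
\end{equation}
We set $\tau=1\wedge\inf\{t\ge0:Z_t\notin O\}$.

\subsection{Reduction to a local occupation time}

\begin{lem}\label{L:local}
There is a constant $C$ such that, for every $T\ge1$ and every bounded measurable $f$ vanishing outside $K$,
\[
\Var\Big(\frac1T\int_0^Tf(Z_t)\,\dd t\Big)\le
\frac CT\int\abs{f(z)}\;\E_z\Big[\int_0^\tau\abs{f(Z_t)}\,\dd t\Big]\pi(\dd z).
\]
\end{lem}

\begin{proof}
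Write $F_t=\abs{f(Z_t)}$ and $U=\int_0^1F_t\,\dd t$. In both steps we expand a square as twice an integral over $s<t$, apply the Markov property at time $t$, and use that $Z_t\in K$ whenever $F_t\ne0$.

\smallskip\noindent
\underline{First step:} $\Var(\int_0^Tf(Z_t)\,\dd t)\le CT\,\E[U^2]$.

Write $T=n\ell$ with $n$ an integer and $\ell\in[1/2,1]$. Let $U_j=\int_{j\ell}^{(j+1)\ell}f(Z_t)\,\dd t$ and $g(z)=\E_z[U_0]$, so that $\pi(g^2)\le\E[U_0^2]\le\E[U^2]$. By \eqref{E:Wu}, $P_t\Psi\le\pi(\Psi)+D\Psi\le C$ on $K$ for all $t\geq0$. Hence
\begin{equation}\label{E:weight}
\E[U_0^2\,\Psi(Z_\ell)]\le2\iint_{0<s<t<\ell}\E[F_sF_t\,P_{\ell-t}\Psi(Z_t)]\,\dd s\,\dd t\le C\,\E[U^2].
\end{equation}
The measure $\abs{P_t(z,\cdot)-\pi}$ has mass at most $D\Psi(z)e^{-\rho t}$ and is dominated by $P_t(z,\cdot)+\pi$. The Cauchy--Schwarz inequality for this measure gives
\[
\abs{P_tg(z)-\pi(g)}^2\le D\Psi(z)e^{-\rho t}\,\big[P_t(g^2)(z)+\pi(g^2)\big].
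\]
For $j\ge1$ and $t=(j-1)\ell$ we have $\Cov(U_0,U_j)=\E[U_0\,(P_tg(Z_\ell)-\pi(g))]$. By the Cauchy--Schwarz inequality again, stationarity and \eqref{E:weight},
\[
\abs{\Cov(U_0,U_j)}\le\big(De^{-\rho t}\,\E[U_0^2\Psi(Z_\ell)]\big)^{1/2}\big(2\pi(g^2)\big)^{1/2}
\le Ce^{-\rho(j-1)/4}\,\E[U^2].
\]
Summing these covariances and using $n\le2T$ proves the first step.

\smallskip\noindent
\underline{Second step:} removal of the paths that leave $O$.

Let $N_t$ be the event that $Z$ leaves $O$ during $[t,1]$; these events decrease with $t$. Write $U=U'+U''$, where $U'=\int_0^1F_t1_{N_t}\,\dd t$. By \eqref{E:exit},
\[
\E[U'^2]=2\iint_{0<s<t<1}\E[F_sF_t1_{N_t}]\,\dd s\,\dd t\le\tfrac14\,\E[U^2].
\]
The triangle inequality in $L^2$ yields $\E[U^2]\le4\,\E[U''^2]$. On $N_s^c$ the path stays in $O$ from time $s$ to time $1$. So, by the Markov property at time $s$ and stationarity,
\begin{align*}
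\E[U''^2]&=2\int_0^1\E\Big[F_s1_{N_s^c}\int_s^1F_t\,\dd t\Big]\dd s\\
&\le2\int\abs{f(z)}\;\E_z\Big[\int_0^\tau F_t\,\dd t\Big]\pi(\dd z).\qedhere
\end{align*}
\end{proof}

\subsection{Comparison with integrated Brownian motion}

We look for a new velocity $w$ such that a single change of clock turns both the relation $\dd X=Y\dd t$ and the diffusion coefficient into those of an integrated Brownian motion. This requires $a^2(\partial_yw)^2=y/w$, which is solved by
\[
w(x,y)=y\,m(x,y),\qquad m(x,y)=\Big(\frac32\int_0^1\frac{\sqrt s}{a(x,sy)}\,\dd s\Big)^{2/3}.
\]
Indeed, $m$ is smooth and $\overline a^{\,-2/3}\le m\le\underline a^{-2/3}$. Differentiating the identity $\abs w^{3/2}=\frac32\big|\int_0^y\sqrt{\abs u}\,a(x,u)^{-1}\dd u\big|$ for $y\ne0$, and using continuity at $y=0$, we find
\begin{equation}\label{E:Langer}
a\,\partial_yw=m^{-1/2}.
\end{equation}
In particular $\partial_yw$ lies between two positive constants, and $\Phi(x,y)=(x,w(x,y))$ is a smooth diffeomorphism of $\R^2$.

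For $z=(x,y)$, let $\zeta^z$ denote a Gaussian process of the form
\begin{equation}\label{E:zeta}
\zeta^z_s=\Big(x+w(z)s+\int_0^s\bar B_u\,\dd u,\ \ w(z)+\bar B_s\Big),
\end{equation}
where $\bar B$ is a standard Brownian motion.

\begin{lem}\label{L:compare}
There is a constant $C$ such that, for every $z\in O$ and every Borel set $\Gamma\subset\R^2$,
\[
\E_z\int_0^\tau1_\Gamma(Z_t)\,\dd t\le C\int_0^\infty\PP\big(\zeta^z_s\in\Phi(\Gamma)\big)\,\dd s .
\]
\end{lem}

\begin{proof}
By It\^o's formula and \eqref{E:Langer},
\[
\dd X_t=w(Z_t)\,\frac{\dd t}{m(Z_t)},\qquad
\dd\,w(Z_t)=\frac{\dd B_t}{\sqrt{m(Z_t)}}+Aw(Z_t)\,\dd t .
\]
Introduce the clock $S_t=\int_0^t\dd u/m(Z_u)$ and its inverse $t(s)$. By L\'evy's theorem, $B'_s=\int_0^{t(s)}m(Z_u)^{-1/2}\dd B_u$ is a Brownian motion for the time-changed filtration. For this filtration, $\tau'=S_\tau$ is a stopping time, bounded by $\overline a^{\,2/3}$. The process $\xi_s=(\xi^1_s,\xi^2_s)=\Phi(Z_{t(s)})$ satisfies
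\[
\dd\xi^1_s=\xi^2_s\,\dd s,\qquad \dd\xi^2_s=\dd B'_s+b(\xi_s)\,\dd s,\qquad b=(m\,Aw)\circ\Phi^{-1}.
\]
The function $b$ is $\mathcal C^1$ by \HReg, and $\xi$ stays in the compact set $\Phi(\overline O)$ up to time $\tau'$. By Girsanov's theorem, $\bar B_s=B'_s+\int_0^{s\wedge\tau'}b(\xi_u)\,\dd u$ is a Brownian motion under the equivalent probability $\QQ$ defined by
\[
\log\frac{\dd\PP_z}{\dd\QQ}=\int_0^{\tau'}b(\xi_s)\,\dd\xi^2_s-\frac12\int_0^{\tau'}b(\xi_s)^2\,\dd s .
\]
Up to time $\tau'$, the process $\xi$ coincides with the process \eqref{E:zeta} built on $\bar B$.

Let $H(x,v)=\int_0^vb(x,u)\,\dd u$. This function is $\mathcal C^1$ in $x$ and $\mathcal C^2$ in $v$, and $\xi^1$ has finite variation. It\^o's formula therefore applies and gives
\[
\log\frac{\dd\PP_z}{\dd\QQ}=H(\xi_{\tau'})-H(\xi_0)
-\int_0^{\tau'}\Big(v\,\partial_xH+\tfrac12\partial_vb+\tfrac12b^2\Big)(\xi_s)\,\dd s .
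\]
All the functions on the right are continuous, hence bounded on $\Phi(\overline O)$. Thus $\dd\PP_z/\dd\QQ\le C$, uniformly in $z\in O$. Since $\dd t=m\,\dd s$ and $m$ is bounded,
\[
\E_z\int_0^\tau1_\Gamma(Z_t)\,\dd t\le C\,\E_\QQ\int_0^{\tau'}1_{\Phi(\Gamma)}(\xi_s)\,\dd s
\le C\,\E_\QQ\int_0^\infty1_{\Phi(\Gamma)}(\zeta^z_s)\,\dd s .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:variance}}

Let $I=[x_0-h_1,x_0+h_1]$ and $\Gamma=I\times[y_0-h_2,y_0+h_2]\subset K$.

\begin{lem}\label{L:rectangle}
For $z=(x,y)\in\Gamma$, with $\theta(y)=h_1/(\abs y+h_1^{1/3})$,
\[
\E_z\int_0^\tau1_\Gamma(Z_t)\,\dd t\le C\big(\theta(y)\wedge h_2\sqrt{\theta(y)}\big).
\]
\end{lem}

\begin{proof}
Write $w=w(z)$. The first coordinate of $\zeta^z_s$ has law $\mathcal N(x+ws,s^3/3)$. Let $p(s)$ be the probability that it lies in $I$, and let $\Theta=\int_0^\infty p(s)\,\dd s$.

We have $p(s)\le1\wedge Ch_1s^{-3/2}$, so $\Theta\le Ch_1^{2/3}$. If $w\ne0$ and $s\ge4h_1/\abs w$, the mean $x+ws$ is at distance at least $\abs ws/2$ from $I$. Hence
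\[
\Theta\le\frac{4h_1}{\abs w}+Ch_1\int_0^\infty s^{-3/2}e^{-3w^2/(8s)}\,\dd s\le\frac{Ch_1}{\abs w}\le\frac{Ch_1}{\abs y}.
\]
Together, the two bounds give $\Theta\le C\theta(y)$.

Given the first coordinate of $\zeta^z_s$, the second one is Gaussian with variance $s-(s^2/2)^2/(s^3/3)=s/4$. The set $\Phi(\Gamma)$ lies in $I\times\R$, and its vertical sections have length at most $Ch_2$, because $\partial_yw$ is bounded. Consequently,
\[
\PP\big(\zeta^z_s\in\Phi(\Gamma)\big)\le p(s)\,\big(1\wedge Ch_2s^{-1/2}\big).
\]
Since $p\le1$, cutting the integral at $s=\Theta$ gives $\int_0^\infty p(s)s^{-1/2}\dd s\le3\sqrt\Theta$. The integral in Lemma \ref{L:compare} is therefore at most $\Theta\wedge Ch_2\sqrt\Theta$.
\end{proof}

Now apply Lemma \ref{L:local} to $f(x,y)=\frac1{h_1h_2}\varphi(\frac{x-x_0}{h_1})\varphi(\frac{y-y_0}{h_2})$, which satisfies $\abs f\le C1_\Gamma/(h_1h_2)$. Lemma \ref{L:rectangle} and the bound $\pi\le R$ give
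\[
\Var(\hat\pi_T(x_0,y_0))\le\frac C{Th_1h_2}\iint\abs{f(x,y)}\big(\theta(y)\wedge h_2\sqrt{\theta(y)}\big)\,\dd x\,\dd y .
\]
Integrate in $x$ and put $y=y_0+h_2u$, so that $\theta(y)=h_1/d(u)$. This is \eqref{E:variance}. \qed

\begin{rem}
The quantity $\theta(y)$ is the order of the time needed to cross the strip $I\times\R$: it is $h_1/\abs y$ for a fast particle and $h_1^{2/3}$ for a particle at rest. The factor $h_2\sqrt\theta$ is the order of the time that a Brownian velocity spends in an interval of length $h_2$ during the crossing. The logarithm in Theorem \ref{T:zero} comes from the slow crossings, to which a kernel satisfying \eqref{E:vanish} gives little weight.
\end{rem}

\section{Minimax lower bound}\label{S:minimax}

\subsection{Statement}

Fix $\sigma>0$ and consider, as in \cite{DGY}, the equations
\begin{equation}\label{E:family}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=2\sigma\,\dd B_t-[\sigma^2\beta(Z_t)Y_t+V'(X_t)]\,\dd t .
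\end{equation}
When \HReg{} and \HErg{} hold, $\pi_{V,\beta}$ denotes the stationary density and $\E_{V,\beta}$ the expectation for the stationary solution.

\begin{defi}
Let $V$ be $\mathcal C^2$ and satisfy \HErg, and let $R'>1$. The class $\Sigma^{k_1,k_2}(V,R,R')$ consists of the $\mathcal C^1$ functions $\beta$ with $1/R'\le\beta\le R'$ and $\pi_{V,\beta}\in\mathcal H^{k_1,k_2}(R)$.
\end{defi}

The next statement contains Theorems 3 and 4 of \cite{DGY}, where $k>q-1$ is assumed.

\begin{theo}\label{T:lower}
Let $k_1,k_2,R>0$, let $q,k$ be given by \eqref{E:qk}, and assume $k\ge q-1$. There exist $V$, $R'>1$ and $c_0>0$ such that, for all $T\ge1$,
\[
\inf_{\widetilde\pi_T}\ \sup_{\beta\in\Sigma^{k_1,k_2}(V,R,R')}
\E_{V,\beta}\big[(\widetilde\pi_T-\pi_{V,\beta}(x_0,y_0))^2\big]\ge c_0\,T^{-\frac{2k}{2k+q-1}},
\]
where the infimum runs over the measurable functions of $(Z_t)_{t\in[0,T]}$.
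\end{theo}

\begin{rem}
Under \eqref{E:vanish}, Theorems \ref{T:nonzero} and \ref{T:zero} give exactly this rate in every regime. As in \cite{DGY}, their constants depend on the model, and we do not claim that they are uniform over the class.
\end{rem}

\subsection{From the stationary density to the drift}

The formal adjoint of the generator $A_\beta$ of \eqref{E:family} is
\[
A^\star_\beta g=2\sigma^2\partial_y^2g-y\,\partial_xg+V'\partial_yg+\sigma^2\partial_y(y\beta g).
\]
We use Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK} in the following form. If a diffusion with locally Lipschitz coefficients does not explode, and if its generator $A$ and a probability $\mu$ satisfy $\int Au\,\dd\mu=0$ for all $u\in\mathcal C_c^\infty$, then $\mu$ is stationary. With Proposition \ref{P:Wu}, it shows that a smooth probability density $g$ with $A^\star_\beta g=0$ is equal to $\pi_{V,\beta}$. Following \cite{DGY}, we prescribe $g$ and solve this equation for $\beta$.

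\subsection{Proof of Theorem \ref{T:lower}}\

\smallskip\noindent
\underline{First step:} the two densities.

Take a smooth $V\ge0$ that vanishes on $[x_0-1,x_0+1]$ and equals $x^2$ for large $\abs x$. For $\eta\in(0,1]$, the probability density $\pi_0=c_\eta\exp(-\frac\eta2[\frac{y^2}2+V(x)])$ satisfies $A^\star_\eta\pi_0=0$. Each derivative of the exponential is bounded uniformly in $\eta$, and $c_\eta\to0$ as $\eta\to0$. We can thus fix $\eta$ such that $\pi_0\in\mathcal H^{k_1,k_2}(R/2)$. With $R'=2/\eta$, the constant $\beta_0=\eta$ belongs to the class.

Choose a smooth even function $\psi$, supported in $(-1,1)$, with $\psi(0)=1$ and $\int_0^1\psi(u)\,\dd u=\int_0^1u\psi(u)\,\dd u=0$. Let $r_0=1\wedge(\abs{y_0}/2)$ if $y_0\ne0$, and $r_0=1$ otherwise. For $\varepsilon\in(0,1)$, set
\[
r=r_0T^{-\frac1{2k+q-1}},\qquad
\delta(x,y)=\varepsilon r^k\,\psi\Big(\frac{x-x_0}{r^q}\Big)\psi\Big(\frac{y-y_0}r\Big),\qquad
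\pi_1=\pi_0+\delta .
\]
The constants $C$ below do not depend on $\varepsilon$ or $T$. The function $\delta$ has integral zero and is supported in the box $\Gamma_r=\{\abs{x-x_0}\le r^q,\ \abs{y-y_0}\le r\}\subset K$. With $j=\entier{k_1}$,
\[
\abs{\partial_x^j\delta(x+h,y)-\partial_x^j\delta(x,y)}\le C\varepsilon r^{k-qj}\Big(1\wedge\frac{\abs h}{r^q}\Big)
\le C\varepsilon r^{k-qk_1}\abs h^{k_1-j},
\]
and likewise in $y$. Since $k\ge qk_1$ and $k\ge k_2$, we get $\delta\in\mathcal H^{k_1,k_2}(C\varepsilon)$. For $\varepsilon$ small, $\pi_1$ is therefore a probability density in $\mathcal H^{k_1,k_2}(R)$, with $\pi_0/2\le\pi_1\le2\pi_0$.

\smallskip\noindent
\underline{Second step:} the damping coefficient of $\pi_1$.

Define
\[
G(x,y)=\int_0^yu\,\partial_x\delta(x,u)\,\dd u-2\sigma^2\partial_y\delta(x,y)-\sigma^2\eta\,y\,\delta(x,y).
\]
As $V'=0$ on $\Gamma_r$, we have $\partial_yG=-A^\star_\eta\delta$.

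The function $G$ vanishes outside $\Gamma_r$. Only the integral has to be checked, for $\abs{y-y_0}>r$. If $y_0\ne0$, it is either zero or a multiple of $\int_{-1}^1(y_0+ru)\psi(u)\,\dd u=0$. If $y_0=0$, it is a multiple of $\int_0^1u\psi(u)\,\dd u=0$. Moreover $\partial_y\delta(x,0)=0$ in both cases. Hence $G(x,0)=0$, and $G/y=\int_0^1\partial_yG(x,sy)\,\dd s$ is smooth.

On $\Gamma_r$ we have $\abs y\le Cr^{q-2}$, so that $\abs{\partial_yG}=\abs{A^\star_\eta\delta}\le C\varepsilon r^{k-2}$. It follows that
\begin{equation}\label{E:G}
\abs G\le C\varepsilon r^{k-1},\qquad \abs{G/y}\le C\varepsilon r^{k-q+1}\le C\varepsilon .
\end{equation}
The bound on $G/y$ uses $\abs y\ge\abs{y_0}/2$ on $\Gamma_r$ if $y_0\ne0$, and the integral formula above if $y_0=0$. Now set
\[
\beta_1=\eta+\frac G{\sigma^2\,y\,\pi_1}.
\]
Since $\pi_1\ge\frac12\inf_K\pi_0>0$ on $K$, we can fix $\varepsilon$, independently of $T$, such that $\abs{\beta_1-\eta}\le\eta/2$. Also
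\[
A^\star_{\beta_1}\pi_1=A^\star_\eta\pi_1+\partial_yG=A^\star_\eta\delta+\partial_yG=0 .
\]
Thus $\pi_{V,\beta_1}=\pi_1$ and $\beta_1\in\Sigma^{k_1,k_2}(V,R,R')$.

\smallskip\noindent
\underline{Third step:} the two models cannot be distinguished.

Let $\PP_0,\PP_1$ be the laws on $[0,T]$ of the stationary solutions associated with $\beta_0,\beta_1$. Their drifts differ by the bounded function $G/\pi_1$. By Girsanov's theorem, stationarity and \eqref{E:G}, their Kullback--Leibler divergence is
\[
\mathrm{KL}(\PP_1,\PP_0)=\int\pi_1\log\frac{\pi_1}{\pi_0}+\frac T{8\sigma^2}\int_{\Gamma_r}\frac{G^2}{\pi_1}
\le\log2+CT\,r^{2k-2}\,r^{q+1}\le C .
\]
Recall that $\int\dd\PP_0\wedge\dd\PP_1\ge\frac12e^{-\mathrm{KL}(\PP_1,\PP_0)}$ \cite[Lemma 2.6]{Tsy}. The values $\pi_0(x_0,y_0)$ and $\pi_1(x_0,y_0)$ differ by $\varepsilon r^k$. For every estimator, the sum of the risks under $\PP_0$ and $\PP_1$ is therefore at least
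\[
\frac{\varepsilon^2r^{2k}}2\int\dd\PP_0\wedge\dd\PP_1\ge\frac{\varepsilon^2e^{-C}}4\,r_0^{2k}\,T^{-\frac{2k}{2k+q-1}}.
\]
One of the two risks is at least half of this quantity. \qed

\begin{thebibliography}{99}

\bibitem{AK} C. Albanese and A. Kuznetsov. Transformations of Markov processes and classification scheme for solvable driftless diffusions. arXiv:0710.1596.

\bibitem{CLP} P. Cattiaux, J. R. Le\'on and C. Prieur. Estimation for stochastic damping Hamiltonian systems under partial observation. I. Invariant density. \emph{Stochastic Process. Appl.} 124 (2014), 1236--1260.

\bibitem{CPS} F. Comte, C. Prieur and A. Samson. Adaptive estimation for stochastic damping Hamiltonian systems under partial observation. \emph{Stochastic Process. Appl.} 127 (2017), 3689--3718.

\bibitem{DR} A. Dalalyan and M. Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007), 25--47.

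\bibitem{DGY} S. Delattre, A. Gloter and N. Yoshida. Rate of estimation for the stationary distribution of stochastic damping Hamiltonian systems with continuous observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 1998--2028. arXiv:2001.10423.

\bibitem{DS} N. Dexheimer and C. Strauch. Estimating the characteristics of stochastic damping Hamiltonian systems from continuous observations. arXiv:2109.13190.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{KMM} V. Konakov, S. Menozzi and S. Molchanov. Explicit parametrix and local limit theorems for some degenerate diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 908--923.

\bibitem{Kut} Yu. A. Kutoyants. \emph{Statistical Inference for Ergodic Diffusion Processes}. Springer, 2004.

\bibitem{Lan} R. E. Langer. On the asymptotic solutions of ordinary differential equations, with an application to the Bessel functions of large order. \emph{Trans. Amer. Math. Soc.} 33 (1931), 23--64.

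\bibitem{Rog} L. C. G. Rogers. Smooth transition densities for one-dimensional diffusions. \emph{Bull. London Math. Soc.} 17 (1985), 157--161.

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Vie} G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} 107 (1997), 467--492.

\bibitem{Wu} L. Wu. Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems. \emph{Stochastic Process. Appl.} 91 (2001), 205--238.

\end{thebibliography}

\end{document}
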